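\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[shortlabels]{enumitem}

\newcommand{\fnlab}[1]{f_{\ref{#1}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\title{Structure and generation of minimally unsatisfiable formulas of fixed deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The deficiency of a CNF formula is the number of its clauses minus the number of its variables.
Minimally unsatisfiable formulas of deficiency one and two are well understood, and Kullmann and Zhao
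conjectured that every fixed deficiency admits only finitely many patterns. For hitting formulas, their
Finiteness Conjecture asserts that each deficiency has only finitely many nonsingular examples.
This was known for deficiency at most three.

We prove a finite basis theorem for every deficiency $k$: the minimally unsatisfiable formulas of
deficiency $k$ are exactly the unsatisfiable formulas that arise from finitely many basic ones by
splitting clauses and adding literals. For nonsingular formulas, splitting is needed only to create
a bounded number of ``bands'' of implications. We then show that a nonsingular unsatisfiable hitting formula
has at most $61k^416^k$ variables, which proves the Finiteness Conjecture for hitting formulas.
It follows that a tight irreducible subcube partition of $\{0,1\}^n$ has $n+\Omega(\log n)$ parts.
\end{abstract}

\section{Introduction}\label{sec:intro}

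To understand why a formula in conjunctive normal form is unsatisfiable, it is natural to discard
all clauses that play no role. What remains is a minimal obstruction to satisfiability.

\begin{definition}[minimal unsatisfiability and deficiency]
A formula $F$ is \emph{minimally unsatisfiable} (\emph{MU}) if it is unsatisfiable, but $F-C$ is
satisfiable for every clause $C$ of $F$. If $F$ has $n$ variables and $n+k$ clauses, then $k$ is its \emph{deficiency}.
\end{definition}

By Tarsi's lemma~\cite{AL}, MU formulas have positive deficiency, and this parameter is the standard
measure of their complexity; see the survey~\cite{KBK}. MU formulas of fixed deficiency can be
recognized in polynomial time~\cite{FKS}, and the problem is even fixed-parameter tractable~\cite{Sz}.
These algorithms, however, do not tell us what the formulas look like.

A variable is \emph{singular} if one of its two literals occurs exactly once. Eliminating such a variable by resolution
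preserves both minimal unsatisfiability and deficiency~\cite{KZ13}, so most of the interest lies in
\emph{nonsingular} MU formulas, in which both literals of every variable occur at least twice.
For deficiency one, the only example consists of the empty clause~\cite{DDK}. For deficiency two,
Kleine B\"uning~\cite{KB} proved that the examples are, up to isomorphism, the formulas $F_m$ ($m\ge2$) with the clauses
$$\{\neg x_1,x_2\},\ \ldots,\ \{\neg x_{m-1},x_m\},\ \{\neg x_m,x_1\},\qquad
\{x_1,\ldots,x_m\},\qquad\{\neg x_1,\ldots,\neg x_m\}.$$
Kullmann and Zhao conjectured that every fixed deficiency is similarly described by finitely many
``patterns''~\cite{KZ16}. This is also known as the Finite Patterns Conjecture. Abbasizanjani and
Kullmann~\cite{AK} obtained such a description for formulas with at most two literals per clause.
For general formulas, we know of no classification beyond deficiency two.

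The general conjecture leaves the notion of a pattern open, but it has a completely precise special case.
Two clauses \emph{clash} if one contains the negation of a literal of the other. A formula is \emph{hitting} if every two
of its clauses clash. Unsatisfiable hitting formulas are MU, and they correspond to the partitions of the Boolean cube into subcubes.

\begin{conjecture}[Finiteness Conjecture for hitting formulas~\cite{KZ16}]\label{conj}
For every $k$, there are only finitely many nonsingular unsatisfiable hitting formulas of deficiency $k$, up to isomorphism.
\end{conjecture}

Kullmann and Zhao~\cite{KZ16} proved this for $k=3$, where there are at most seven variables. To our knowledge,
it was open for every $k\ge4$. Accordingly, the best lower bound on the number of parts of a tight irreducible subcube
partition of $\{0,1\}^n$ was $n+4$, for $n\ge8$; see Filmus et al.~\cite{Fil}.

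We prove Conjecture~\ref{conj}, and we give a precise form of the general conjecture and prove it as well.
Informally, the following holds for every fixed $k$.
\begin{enumerate}[(S1)]
\item\label{it:thin} From any MU formula with $n$ variables and deficiency $k$, one can delete occurrences of literals so that the
result is still MU and only $2n+O_k(1)$ occurrences remain (Corollary~\ref{cor-thin}).
\item There is a reduction operation that turns these thinned formulas into finitely many basic ones.
Its converse, the expansion, preserves minimal unsatisfiability. Hence the MU formulas of deficiency $k$ are exactly the
unsatisfiable formulas obtained from the basic ones by expansions and by adding literals (Theorem~\ref{thm-main}).
\item If the formula is nonsingular, then its thinned version consists of a core of bounded size and of a bounded number of
\emph{bands}, which are chains of implications (Theorem~\ref{thm-bands}).
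\item If the formula is moreover hitting, then the bands cannot be long. Such a formula has at most $61k^416^k$ variables
(Theorem~\ref{thm-hit}).
\end{enumerate}
Thus a pattern, for us, is a basic formula whose bands have variable length and to whose clauses literals may be added.
Some freedom of the latter kind is unavoidable: already for deficiency three, there are $2^{\Omega(n^2)}$ non-isomorphic
nonsingular MU formulas with $n$ variables (Proposition~\ref{prop-many}).

Our approach comes from the work of Dvo\v r\'ak, Hlin\v en\'y and Mohar~\cite{DHM} on another family of minimal obstructions,
the $c$-crossing-critical graphs. They show that a large such graph contains a long band or fan with many repeated sections,
and that the certificates of criticality (drawings of $G-e$) can be transplanted between these sections. As a result, all these graphs
are generated from finitely many by expansions. Our certificates are the assignments satisfying $F-C$. The main step towards~\ref{it:thin},
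Theorem~\ref{thm-closed}, orders the clauses linearly and transplants one certificate onto another where they cross the order in the same way.
In~\cite{DHM}, the repetitions come from Simon's factorization theorem. Here the number of possible interfaces grows
along the order, and we use a nested pigeonhole argument instead.

Several other ingredients are borrowed. Describing an assignment by a matching with few exceptions goes back to~\cite{FKS,Sz}.
Moving the only falsified clause by flipping a variable is known as model rotation~\cite{ML}. The consistent
choice of paths in Section~\ref{sec:thin} is a standard device for distance preservers~\cite{CE}.

\subsection*{Paper organization}

Section~\ref{sec:prelim} collects definitions and tools. In Section~\ref{sec:guards}, we encode the certificates by paths in
a digraph and show that a bounded set of clauses controls all of them. Section~\ref{sec:thin} uses this set to thin the formula.
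The structural theorems are in Section~\ref{sec:main}, hitting formulas are treated in Section~\ref{sec:hit}, and
Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Formulas}

A \emph{clause} is a finite set of literals with no complementary pair, and a \emph{formula} is a finite indexed family of clauses.
Its \emph{variables} are those that occur in it. An \emph{isomorphism} may rename the variables and change their signs.
The \emph{degree} of a variable is the number of its occurrences, and the \emph{length} of a formula is the sum of the degrees.
The \emph{excess} of a formula with $n$ variables is its length minus $2n$. In an MU formula, every variable occurs with
both signs, since a clause containing a pure literal is redundant. In particular, all its degrees are at least two.

A formula $S$ is a \emph{strengthening} of $F$, and $F$ is a \emph{weakening} of $S$, if $S$ arises from $F$ by deleting
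some occurrences of literals. For a clause $C$ of $S$, we write $C^+$ for the corresponding clause of $F$.
An MU formula is \emph{marginal}~\cite{KBZ} if it ceases to be MU whenever one occurrence is deleted.

\begin{observation}\label{obs-weak}
Let $S$ be a strengthening of an unsatisfiable formula $F$.
\begin{enumerate}[(a)]
\item $S$ is unsatisfiable, and every assignment satisfying $S-C$ falsifies $C^+$.
\item If $S$ is MU, then $F$ is MU and has the same variables as $S$.
\end{enumerate}
\end{observation}
\begin{proof}
An assignment that satisfies a clause $E$ of $S$ also satisfies $E^+$. This gives (a) and the first part of (b).
If a variable of $C^+$ did not occur in $S$, then we could use it to satisfy $C^+$ in an assignment satisfying $S-C$, contrary to (a).
\end{proof}

By (b), a marginal formula has no MU strengthening other than itself. We need two classical facts.

\begin{theorem}[Tarsi; Aharoni and Linial~\cite{AL}]\label{thm-match}
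Every MU formula has positive deficiency, and its variables $v$ can be assigned pairwise distinct clauses $C_v$ so that $v$ occurs in $C_v$.
\end{theorem}

\begin{theorem}[Davydov, Davydova and Kleine B\"uning~\cite{DDK}]\label{thm-ddk}
Every MU formula of deficiency one with at least one variable has a variable of degree two.
\end{theorem}

\subsection{Reductions and expansions}

\begin{definition}[reduction and expansion]
Suppose that a variable $v$ has degree two in $F$ and occurs in the clauses $C\cup\{v\}$ and $C'\cup\{\neg v\}$, where $v$ does not occur in $C\cup C'$.
If $C\cup C'$ has no complementary pair, then the \emph{reduction} of $F$ along $v$ is the formula $F'$ obtained by replacing these two clauses by $C\cup C'$.
If in addition $C\cap C'=\emptyset$, then $F$ is an \emph{expansion} of $F'$.
\end{definition}

Thus an expansion splits a clause into two parts, possibly empty, and links them by a new variable.
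It changes neither the deficiency nor the excess. The following properties are folklore.

\begin{lemma}\label{lem-red}
With the notation above, the following holds.
\begin{enumerate}[(a)]
\item If $F$ is MU, then $F'$ is defined. Whenever $F'$ is defined, $F$ is MU if and only if $F'$ is MU.
\item If $F$ is marginal, then $C\cap C'=\emptyset$. Whenever $F$ is an expansion of $F'$, the formula $F$ is marginal if and only if $F'$ is marginal.
\end{enumerate}
\end{lemma}
\begin{proof}
An assignment to the variables other than $v$ extends to one satisfying both clauses exactly when it makes some literal of $C\cup C'$ true.
If $C\cup C'$ has a complementary pair, then this is always the case, so both clauses are redundant and $F$ is not MU.
Otherwise, $F$ and $F'$ are equisatisfiable, and they remain so after any other clause is deleted from both.
Moreover, $F$ without either one of the two clauses is equisatisfiable with $F'-(C\cup C')$. This proves (a).

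If a literal lies in $C\cap C'$, then deleting one of its two copies does not change $F'$, and by (a), the formula $F$ is not marginal.
Now let $F$ be an expansion of $F'$. Deleting an occurrence of $v$ creates a pure literal. The other occurrences in $F$
correspond bijectively to those in $F'$, and deleting them commutes with the reduction. Hence (b) follows from (a).
\end{proof}

\begin{corollary}\label{cor-defone}
Let $F$ be MU of deficiency one, and let $S$ be a strengthening of $F$ in which every literal of $F$ still occurs. Then $S$ is MU.
\end{corollary}
\begin{proof}
This is clear if $F$ has no variables. Otherwise, take a variable of degree two from Theorem~\ref{thm-ddk}.
Both its occurrences remain in $S$. Reduce both formulas along it, and apply induction and Lemma~\ref{lem-red}(a).
\end{proof}

\subsection{Two combinatorial tools}

All paths and cycles in digraphs are directed. The first tool is the anti-isolation lemma.

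\begin{lemma}[Marx; see Pilipczuk and Wahlstr\"om~\cite{PW}]\label{lem-anti}
Let $r,u_1,\ldots,u_N$ be nodes of a digraph $D$, and let $T_1,\ldots,T_N$ be sets of at most $k$ nodes other than $r$.
Suppose that $u_j$ is reachable from $r$ in $D-T_i$ if and only if $i=j$. Then $N\le(k+1)4^{k+1}$.
\end{lemma}

Let us recall why this holds. Split the nodes so that each $T_i$ becomes a set of arcs, and add a sink $t$ with arcs $u_it$.
Then $T_i\cup\{u_it\}$ is an $r$--$t$ cut, and an important cut that dominates it still contains $u_it$.
There are at most $4^{k+1}$ important cuts of size at most $k+1$~\cite[Chapter~8]{PA}.

The second tool supplies the repetitions. We write $(a,b]$ for the set $\{a+1,\ldots,b\}$.

\begin{lemma}\label{lem-nested}
For every $g:\mathbb N\to\mathbb N$ and $\ell\ge0$, there is a function $N_\ell$, computable from $g$ and $\ell$, with the following property.
Let $N\ge N_\ell(s)$, and for each $t\ge s$, let $c_t$ be a coloring of $(t,N]$ by at most $g(t)$ colors.
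Then there are integers $s=s_0<s_1<\cdots<s_\ell<j\le N_\ell(s)$ such that for every $i<\ell$,
some $j_i\in(s_i,s_{i+1}]$ satisfies $c_{s_i}(j_i)=c_{s_i}(j)$.
\end{lemma}
\begin{proof}
For $\ell=0$, take $N_0(s)=j=s+1$. Given $N_\ell$, let $a_0=s$ and $a_{i+1}=N_\ell(a_i)$, and put $N_{\ell+1}(s)=a_{g(s)+1}$.
The $g(s)+1$ non-empty intervals $(a_i,a_{i+1}]$ with $0\le i\le g(s)$ cannot all contain the first appearance of a color of $c_s$.
Hence, for some $i\ge1$, every color that $c_s$ uses on $(a_i,a_{i+1}]$ is already used on $(s,a_i]$.
Set $s_1=a_i$, and obtain $s_2,\ldots,s_{\ell+1}$ and $j$ by applying the induction hypothesis with $a_i$ in place of $s$.
\end{proof}

\section{Guards}\label{sec:guards}

\subsection{The digraph of a formula}

A \emph{matched formula} is an unsatisfiable formula $F$ together with pairwise distinct clauses $C_v$, one for each variable $v$,
such that $C_v$ contains the positive literal $v$. By Theorem~\ref{thm-match}, every MU formula becomes a matched formula after changing the signs of some variables.
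The occurrence of $v$ in $C_v$ is \emph{matched}, and the other positive occurrences are \emph{stops}.
The clauses not of the form $C_v$ are the \emph{roots}. Their number is the deficiency $k$ of $F$.

The digraph $D=D(F)$ has the clauses as its nodes, and it has an arc from $C$ to $C_v$ whenever $\neg v\in C$.
The idea is as follows. Making all variables true satisfies every clause except possibly the roots.
We can satisfy a clause $C$ by making a variable $v$ with $\neg v\in C$ false, but then $C_v$ has to be taken care of.
This process follows the arcs of $D$, and it can end either by closing a cycle or by relying on a stop.

\begin{definition}[guard]
Let $T$ be a set of non-root nodes. A node of $D-T$ is \emph{$T$-terminal} if it contains a positive literal $v$ with $C_v\in T$.
A root $r$ is \emph{settled} by $T$ if $D-T$ has a path from $r$ to a $T$-terminal node or to a cycle of $D-T$.
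Let $A(T)$ be the set of roots not settled by $T$. We say that $T$ \emph{guards} a node $u$ if $u$ is reachable in $D-T$ from every root in $A(T)$.
\end{definition}

\begin{lemma}\label{lem-guard}
The following holds in every matched formula $F$ with $k$ roots.
\begin{enumerate}[(a)]
\item $A(T)\ne\emptyset$ for every $T$. If $T$ guards $u$, then $u\notin T$ and $F-u$ is satisfiable.
\item If $T$ guards $u$, then it guards every node reachable from $u$ in $D-T$.
\item If $F-u$ is satisfiable, then $u$ is guarded by a set $T$ of size at most $k$, such that $v$ has a stop whenever $C_v\in T$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each settled root, take a path as in the definition, together with the cycle if there is one.
If $T$ guards $u$, then take also a path to $u$ in $D-T$ from each root in $A(T)$. Let $Y$ be the set of all nodes used,
and make $v$ false exactly when $C_v\in Y$. Suppose that $A(T)=\emptyset$ or that $T$ guards $u$, so that $Y$ contains all roots.
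Every clause outside $Y$ is satisfied by its matched occurrence. A clause in $Y$ is satisfied if it has an out-neighbor in $Y$.
It is also satisfied if it is $T$-terminal, since $T\cap Y=\emptyset$. Hence all clauses are satisfied if $A(T)=\emptyset$, which is impossible,
and all clauses other than $u$ are satisfied if $T$ guards $u$. This proves (a), and (b) is immediate.

For (c), fix an assignment satisfying $F-u$, and build a walk from each root as follows.
At a node other than $u$, choose one of its true literals. If this literal is $\neg v$, then move to $C_v$.
If it is $v$, then put $C_v$ into $T$ and end the walk. End the walk also when it reaches $u$ or repeats a node.
Every visited node $C_v$ has $v$ false, while every node $C_v\in T$ has $v$ true. Therefore, the walks avoid $T$, and the chosen positive occurrences are stops.
Clearly $|T|\le k$, and every root whose walk does not reach $u$ is settled by $T$.
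\end{proof}

\begin{definition}[closed set]
A set $X$ of nodes is \emph{closed} if it contains all roots and every node of $D$ is guarded by a subset of $X$.
\end{definition}

Our goal is to find a closed set whose size depends only on $k$. We first remove the cycles.

\begin{lemma}\label{lem-fvs}
If a matched formula of deficiency $k$ is MU, then some set of at most $k^2(k+1)4^{k+1}$ nodes meets all cycles of $D$.
\end{lemma}
\begin{proof}
For $|T|\le k$ and $r\in A(T)$, call the set of nodes reachable from $r$ in $D-T$ a \emph{region}.
A region contains no cycle, because $r$ is not settled. By Lemma~\ref{lem-guard}, the regions cover all nodes.
In a minimal subcover, every region has a node that lies in no other region. By Lemma~\ref{lem-anti}, each root is thus used by at most
$(k+1)4^{k+1}$ regions of the subcover. Take the union of the sets $T$ of these regions.
A cycle avoiding this union would meet one of the regions and hence be contained in it.
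\end{proof}

\subsection{Transplanting guards}

By Lemma~\ref{lem-guard}(b), a guard of $u$ also serves the nodes that follow $u$, until we run into the guard itself.
There we need a new guard, and the difficulty is that this could happen again and again.
We show that if it happened too often, then a guard used late could be transplanted to an earlier node, where it would last longer than the one chosen there.

\begin{theorem}\label{thm-closed}
There is a computable function $\fnlab{thm-closed}$ such that every matched MU formula of deficiency $k$ has a closed set of size at most $\fnlab{thm-closed}(k)$.
\end{theorem}
\begin{proof}
Let $X_0$ consist of the roots and the set from Lemma~\ref{lem-fvs}, and let $m=|X_0|$.
Order the nodes linearly so that $X_0$ comes first, followed by a topological order of $D-X_0$.
Every arc that enters a node outside $X_0$ then goes upwards in this order.
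A path is \emph{forward} if none of its nodes, except possibly the first one, lies in $X_0$. Forward paths are increasing.
For nodes $a<b$, let $(a,b]$ be the set of nodes $u$ with $a<u\le b$.

We choose nodes $y_1<y_2<\cdots<y_N$ and sets $T_1,\ldots,T_N$, where $T_i$ guards $y_i$.
A node is \emph{covered} by $y_i$ if it is reachable from $y_i$ by a forward path avoiding $T_i$.
Let $y_i$ be the first node not covered by any of $y_1,\ldots,y_{i-1}$, and stop when there is none.
For a set $T$, let its \emph{horizon at $y_i$} be its first element greater than $y_i$, or $\infty$ if there is no such element.
Among the sets of size at most $k$ that guard $y_i$, which exist by Lemma~\ref{lem-guard}(c), let $T_i$ be one whose horizon at $y_i$ is as late as possible.

Every node is covered by some $y_i$, and by Lemma~\ref{lem-guard}(b), it is then guarded by $T_i$.
Hence the roots together with $T_1\cup\cdots\cup T_N$ form a closed set, and it suffices to bound $N$.
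Note that $y_1,\ldots,y_m$ are the nodes of $X_0$. Note also that
\begin{equation}\label{eq-exit}
\parbox{0.85\textwidth}{if an arc leads from a node covered by $y_i$ to a node $z\notin X_0$ not covered by $y_i$, then $z\in T_i$.}
\end{equation}

Let $j>m$. Since there are no pure literals, $y_j$ has an in-neighbor. This in-neighbor precedes $y_j$, so it is covered by $y_i$ for some $i<j$,
and $y_j\in T_i$ by~\eqref{eq-exit}. Fix one such $i$ and denote it by $p(j)$. Each index is equal to $p(j)$ for at most $k$ values of $j$.

For each $i$ and each $r\in A(T_i)$, fix a path $Q_{i,r}$ from $r$ to $y_i$ in $D-T_i$.
Let $m\le s<i$, and let $K_s$ be the set of nodes covered by $y_1,\ldots,y_s$. This set contains all nodes up to $y_s$, and in particular all of $X_0$,
but it does not contain $y_i$. The \emph{entry} of $Q_{i,r}$ is the node that follows its last node in $K_s$.
By~\eqref{eq-exit}, the entry lies in $T_1\cup\cdots\cup T_s$. The part of $Q_{i,r}$ from the entry to $y_i$ avoids $K_s$, so it is a forward path contained in $(y_s,y_i]$.
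Let $Z_s(i)$ be the set of the entries of the paths $Q_{i,r}$ for $r\in A(T_i)$.

\begin{claim}\label{cl-transplant}
Let $i,i'>s\ge m$. If $Z_s(i)=Z_s(i')$ and $T_{i'}$ is disjoint from $(y_s,y_i]$, then $T_{i'}$ guards $y_i$.
\end{claim}
\begin{subproof}
For $r\in A(T_{i'})$, follow $Q_{i',r}$ up to its entry $z$. Since $z\in Z_s(i)$, there is a path from $z$ to $y_i$ inside $(y_s,y_i]$.
Both parts avoid $T_{i'}$.
\end{subproof}

For $s\ge m$, we color the indices $j\in(s,N]$. If $p(j)>s$, then let $c_s(j)=Z_s(p(j))$.
Each of the at most $ks$ remaining indices gets a color of its own. Thus $c_s$ uses at most $g(s)=2^{ks}+ks$ colors.

\begin{claim}\label{cl-meet}
If $m\le s<j'<j$ and $c_s(j')=c_s(j)$, then $T_{p(j)}$ meets $(y_s,y_{j'}]$.
\end{claim}
\begin{subproof}
Let $i=p(j')$. Since the two colors agree, we have $i>s$, $p(j)>s$ and $Z_s(i)=Z_s(p(j))$.
Suppose that $T_{p(j)}$ is disjoint from $(y_s,y_{j'}]$. As $y_s<y_i<y_{j'}$, Claim~\ref{cl-transplant} shows that $T_{p(j)}$ guards $y_i$,
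and its horizon at $y_i$ is later than $y_{j'}$. But $y_{j'}\in T_i$, so the horizon of $T_i$ at $y_i$ is at most $y_{j'}$.
This contradicts the choice of $T_i$.
\end{subproof}

Suppose that $N\ge N_{k+1}(m)$, where $N_{k+1}$ is the function from Lemma~\ref{lem-nested} for $g$.
The lemma gives $m=s_0<\cdots<s_{k+1}<j$, and by Claim~\ref{cl-meet}, the set $T_{p(j)}$ meets each of the
$k+1$ disjoint intervals $(y_{s_i},y_{s_{i+1}}]$. This is impossible, since $|T_{p(j)}|\le k$.
Therefore $N<N_{k+1}(m)$, and $m$ is bounded in terms of $k$ by Lemma~\ref{lem-fvs}.
\end{proof}

\section{Thinning a formula}\label{sec:thin}

Given a closed set, only boundedly many connections in $D$ have to be preserved. We route them so that any two merge at most once.

\begin{lemma}\label{lem-thin}
If a matched formula $F$ has a closed set $X$ of size $x$, then $F$ has an MU strengthening of excess at most $3x^4$.
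\end{lemma}
\begin{proof}
First, $D-X$ is acyclic. Indeed, let $u$ lie on a cycle avoiding $X$, and let $T\subseteq X$ guard $u$.
Every root in $A(T)$ reaches this cycle in $D-T$, and so is settled. This contradicts Lemma~\ref{lem-guard}(a).

Let $y\in X$, and let $\ell$ be $v$ or $\neg v$ for a variable $v$ with $C_v\in X$.
A \emph{$(y,\ell)$-route} is a path that starts in $y$, has no other node in $X$, and ends in a clause containing $\ell$. It may consist of $y$ alone.
Give the arcs pairwise distinct powers of two as weights. For each pair $(y,\ell)$ that has a route, choose the lightest one.
The number $q$ of chosen routes is at most $2x^2$.

Suppose that two chosen routes both contain nodes $a,b\notin X$. Since $D-X$ is acyclic, they visit $a$ and $b$ in the same order.
Their subpaths between $a$ and $b$ coincide, as otherwise the heavier subpath could be replaced by the lighter one.
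Consequently, there is at most one node outside $X$ that the two routes enter by different arcs.

Let $S$ be the strengthening of $F$ that keeps only the following occurrences:
\begin{itemize}
\item the matched occurrences;
\item the occurrences that give rise to the arcs of the chosen routes;
\item for each chosen $(y,\ell)$-route, the occurrence of $\ell$ in its last clause;
\item for each node outside $X$ that lies on no chosen route, the occurrence that gives rise to one arc entering it.
\end{itemize}
The arcs in the last item exist, because every node is guarded and hence reachable from a root.
Let $n$ be the number of variables. At most $n$ nodes lie outside $X$, so by the previous paragraph, the second and fourth items
together keep at most $n+\binom q2$ occurrences. Thus the excess of $S$ is at most $\binom q2+q\le3x^4$.

The formula $S$ is matched and has the same roots as $F$. Let $D'=D(S)$, and let $T\subseteq X$ be a set of non-root nodes.
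Consider a walk in $D-T$ that starts and ends in $X$, and cut it at its nodes in $X$. Each piece, leading from $y$ to $C_v$ say,
is a $(y,\neg v)$-route followed by one arc. We may replace it by the chosen $(y,\neg v)$-route followed by the arc to $C_v$.
This gives a walk in $D'-T$ through the same sequence of nodes of $X$.

Every cycle of $D$ meets $X$. Hence, a root that reaches a cycle in $D-T$ also reaches a cycle in $D'-T$.
If a root reaches a $T$-terminal node in $D-T$, then the last piece of the path is a $(y,v)$-route with $C_v\in T$.
The chosen $(y,v)$-route ends in a node that is $T$-terminal in $S$. So every root settled by $T$ in $F$ is also settled by $T$ in $S$.
It follows that if $T$ guards a node $y\in X$ in $F$, then it guards $y$ in $S$.

Every node $u\notin X$ has an in-neighbor in $D'$, and $D'-X$ is acyclic. Thus $u$ is reachable in $D'$ from some $y\in X$ by a path with no other node in $X$.
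A guard $T\subseteq X$ of $y$ also guards $u$, by Lemma~\ref{lem-guard}(b). We conclude that every node is guarded in $S$, and $S$ is MU by Lemma~\ref{lem-guard}(a).
\end{proof}

Combining this with Theorem~\ref{thm-closed}, we obtain~\ref{it:thin}. Let $\fnlab{cor-thin}(k)=3\fnlab{thm-closed}(k)^4$.

\begin{corollary}\label{cor-thin}
Every MU formula of deficiency $k$ has an MU strengthening of excess at most $\fnlab{cor-thin}(k)$.
In particular, every marginal formula of deficiency $k$ has excess at most $\fnlab{cor-thin}(k)$.
\end{corollary}

\section{The structural theorem}\label{sec:main}

A marginal formula is \emph{basic} if it has no variable of degree two.

\begin{theorem}\label{thm-main}
For every positive integer $k$, there are only finitely many basic formulas of deficiency $k$ up to isomorphism, and their list can be computed from $k$. Moreover:
\begin{enumerate}[(a)]
\item a formula is marginal of deficiency $k$ if and only if it arises from one of them by a sequence of expansions;
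\item a formula is MU of deficiency $k$ if and only if it is an unsatisfiable weakening of a formula described in (a).
\end{enumerate}
\end{theorem}
\begin{proof}
Every variable of a basic formula contributes at least one to the excess. By Corollary~\ref{cor-thin}, a basic formula of deficiency $k$
therefore has at most $\fnlab{cor-thin}(k)$ variables, and all such formulas can be found by exhaustive search.

By Lemma~\ref{lem-red}, expansions of marginal formulas are marginal. By the same lemma, a marginal formula that is not basic is an
expansion of a marginal formula with fewer variables. This gives (a). Every MU formula has a marginal strengthening, obtained by deleting
occurrences as long as the formula stays MU. Hence (b) follows from Observation~\ref{obs-weak}(b).
\end{proof}

Repeated expansions replace each clause of a basic formula by a tree of clauses. For nonsingular formulas, we can say more,
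because these trees cannot end in unit clauses.

\begin{observation}\label{obs-unit}
Let $F$ be a nonsingular MU formula with at least one variable, and let $S$ be an MU strengthening of $F$. Then every clause of $S$ has at least two literals.
\end{observation}
\begin{proof}
An empty clause would be the only clause of $S$, whereas $F$ has at least two clauses. Suppose that $\{\ell\}$ is a clause of $S$.
Since $F$ is nonsingular, $\ell\in E^+$ for some other clause $E$ of $S$. An assignment satisfying $S-E$ makes $\ell$ true, contrary to Observation~\ref{obs-weak}(a).
\end{proof}

\begin{definition}[band and subdivision]
To replace an occurrence of a literal $\ell$ in a clause $C$ by a \emph{band} of length $t\ge1$ means to take new variables $z_1,\ldots,z_t$,
to put $z_1$ in place of $\ell$ in $C$, and to add the clauses
$$\{\neg z_1,z_2\},\ \ldots,\ \{\neg z_{t-1},z_t\},\ \{\neg z_t,\ell\}.$$
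A \emph{subdivision} of a formula is obtained by replacing some of its occurrences by bands.
\end{definition}

A subdivision arises by a sequence of expansions, each of which splits off a single literal. Splitting off a literal from a clause of a band
only makes the band longer, up to the signs of its variables. Hence, conversely, every sequence of such expansions yields a subdivision, up to isomorphism.

\begin{theorem}\label{thm-bands}
Let $k\ge2$. A nonsingular formula is MU of deficiency $k$ if and only if it is an unsatisfiable weakening of a subdivision of a marginal formula
of deficiency $k$ and length at most $6\fnlab{cor-thin}(k)$.
\end{theorem}
\begin{proof}
The ``if'' part follows from Lemma~\ref{lem-red} and Observation~\ref{obs-weak}(b). Conversely, let $S$ be a marginal strengthening of the given formula,
and let $e\le\fnlab{cor-thin}(k)$ be its excess. As long as a variable of degree two occurs in a clause of size two, reduce along this variable.
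By Lemma~\ref{lem-red}, each step undoes an expansion that splits off a single literal. So we end with a marginal formula $S_0$ of deficiency $k$ and excess $e$,
and $S$ is a subdivision of $S_0$.

By Observation~\ref{obs-unit}, all clauses of $S$ have size at least two, and the reductions preserve this property.
Since $\sum_{C\in S_0}(|C|-2)=e-2k$, the clauses of $S_0$ of size at least three have total size at most $3e$.
They contain all occurrences of the variables of degree two, so there are at most $3e/2$ such variables.
At most $e$ variables have larger degree. Hence the length of $S_0$ is at most $2(3e/2+e)+e=6e$.
\end{proof}

The next example shows that the literals added in the weakening cannot be described by a bounded number of integer parameters.

\begin{proposition}\label{prop-many}
For even $n$, there are at least $2^{n^2/4-O(n\log n)}$ non-isomorphic nonsingular MU formulas of deficiency three with $n$ variables.
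\end{proposition}
\begin{proof}
Let $m=n/2\ge2$. Take $F_m$ from the introduction, let $P=\{x_1,\ldots,x_m\}$ be its positive clause, and let $G$ be a copy of $F_m$ on new variables.
Fix a clause $E_0$ of $G$. Let $P_{E_0}=P$, and choose an arbitrary set $P_E\subseteq P$ for every other clause $E$ of $G$.
Consider the formula consisting of $F_m-P$ and the clauses $E\cup P_E$ for $E\in G$. It is nonsingular and has deficiency three.

The only assignment satisfying $F_m-P$ makes all $x_i$ false, so the formula is unsatisfiable. Extending this assignment by one satisfying $G-E$
shows that the clause $E\cup P_E$ is needed. For a clause $C$ of $F_m-P$, combine assignments satisfying $F_m-C$ and $G-E_0$ to see that $C$ is needed.
We have constructed $2^{m(m+1)}$ MU formulas, and each isomorphism class contains at most $2^nn!$ of them.
\end{proof}

\section{Hitting formulas}\label{sec:hit}

We identify a clause with the subcube of the assignments that falsify it. In an unsatisfiable hitting formula, these subcubes partition the cube.
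Suppose that a literal $\ell$ of such a formula occurs only in the clause $C\cup\{\ell\}$. The clauses in which the variable of $\ell$ does not occur are
invariant under flipping this variable. Consequently,
\begin{equation}\label{eq-sing}
\parbox{0.85\textwidth}{the clauses containing $\neg\ell$ partition the subcube of $C\cup\{\neg\ell\}$, and in particular each of them contains $C$.}
\end{equation}

\subsection{A smaller closed set}

Theorem~\ref{thm-closed} would suffice for Conjecture~\ref{conj}, but for hitting formulas we can give a much better bound.
For a partial assignment $\pi$, let $F|\pi$ be obtained from $F$ by deleting the clauses satisfied by $\pi$ and the literals falsified by $\pi$.
If $F$ is an unsatisfiable hitting formula, then so is $F|\pi$. The next lemma is a version of the branching step used in~\cite{KB,Sz}.

\begin{lemma}\label{lem-branch}
An unsatisfiable hitting formula $F$ of deficiency $k\ge2$ has a variable $x$ such that assigning either value to $x$ results in a formula of deficiency less than $k$.
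\end{lemma}
\begin{proof}
We use induction on the number of variables. If $F$ is nonsingular, then let $x$ have minimum degree. Assigning a value to $x$ removes at least two clauses,
but fewer clauses than the degree of $x$. Hence no other variable disappears, and the deficiency drops.

Otherwise, let $\ell$ occur only in $C\cup\{\ell\}$. Delete this clause and all occurrences of $\neg\ell$. By~\eqref{eq-sing}, the result $F'$
is an unsatisfiable hitting formula of deficiency $k$ with one variable less. Let $x$ be the variable obtained for $F'$, and let $\pi$ assign a value to $x$.
If $\pi$ satisfies $C$, then $F|\pi=F'|\pi$ by~\eqref{eq-sing}. If not, then $C\cup\{\ell\}$ survives in $F|\pi$, and by~\eqref{eq-sing}, so does some clause containing
$C\cup\{\neg\ell\}$. Then $F|\pi$ has exactly one more clause and one more variable than $F'|\pi$. In both cases, the two deficiencies are equal.
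\end{proof}

\begin{lemma}\label{lem-hitclosed}
Every matched hitting formula $F$ of deficiency $k$ has a closed set of size at most $3k2^{k-1}$.
\end{lemma}
\begin{proof}
Repeated use of Lemma~\ref{lem-branch} gives a set $\Pi$ of at most $2^{k-1}$ partial assignments, each to at most $k-1$ variables,
such that every assignment extends a member of $\Pi$, and $F|\pi$ has deficiency one for each $\pi\in\Pi$.

For $\pi\in\Pi$, let $R_\pi$ be the set of clauses not satisfied by $\pi$, and let $V_\pi$ be the set of variables of $F|\pi$. Thus $|R_\pi|=|V_\pi|+1$.
Each clause in $R_\pi$ is a root, or it is $C_v$ for a variable $v$ that is assigned by $\pi$ or belongs to $V_\pi$.
Hence at most $2k-2$ variables $v\in V_\pi$ have $C_v\notin R_\pi$. Let $X_\pi$ consist of the nodes $C_v$ for these variables and for the variables assigned by $\pi$.
Let $X$ consist of the roots and all the sets $X_\pi$. Then $|X|\le k+(3k-3)2^{k-1}\le3k2^{k-1}$.

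Let $F^\circ$ be obtained from $F$ by deleting the stops of all variables $v$ with $C_v\notin X$. No occurrence of a variable assigned by $\pi\in\Pi$ is deleted,
so $F^\circ|\pi$ is a strengthening of $F|\pi$. Every literal of $F|\pi$ still occurs in it. This is clear for the negative literals.
For a positive literal $v$, either the matched occurrence lies in a clause of $R_\pi$, or $C_v\in X$ and no occurrence of $v$ is deleted.
By Corollary~\ref{cor-defone}, $F^\circ|\pi$ is MU.

Every clause $u$ of $F$ is falsified by some assignment, and so it lies in $R_\pi$ for some $\pi\in\Pi$. Therefore $F^\circ-u$ is satisfiable.
By Lemma~\ref{lem-guard}(c), $u$ is guarded in $F^\circ$ by a subset of $X$. This subset guards $u$ also in $F$, since the two formulas
have the same digraph and every root settled in $F^\circ$ is settled in $F$.
\end{proof}

\subsection{Excluding the bands}

If one clause of a band is the only falsified clause, then flipping one variable moves the violation to the next clause of the band.
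This leaves very little room for the clauses around it to clash.

\begin{lemma}\label{lem-noband}
Let $F$ be a nonsingular unsatisfiable hitting formula, and let $S$ be an MU strengthening of $F$.
Then every clause of $S$ of size two contains a variable of degree at least three in $S$.
\end{lemma}
\begin{proof}
Suppose for a contradiction that $B=\{\neg x,y\}$ is a clause of $S$, where $x$ and $y$ are literals whose variables have degree two in $S$.
Let $B_1$ be the clause of $S$ containing $x$, and let $B_2$ be the one containing $\neg y$. By Lemma~\ref{lem-red}(a), we have $B_1\ne B_2$.

An assignment satisfying $S-B$ makes $x$ true and $y$ false. Changing $x$ to false gives an assignment satisfying $S-B_1$, and changing $y$ to true
instead gives one satisfying $S-B_2$. By Observation~\ref{obs-weak}(a), the first of these falsifies $B_1^+$ and the second falsifies $B_2^+$.
They differ only in that $x$ and $y$ are both false in the first and both true in the second. Since $B_1^+$ and $B_2^+$ clash, we get
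$\neg x\in B_2^+$ or $y\in B_1^+$. The two cases are exchanged by replacing $(x,y)$ with $(\neg y,\neg x)$, so we may assume that $\neg x\in B_2^+$.

As $F$ is nonsingular, $y\in E^+$ for some clause $E\ne B$ of $S$, and clearly $E\ne B_2$. Take an assignment satisfying $S-E$.
It falsifies $E^+$, so $y$ is false, and it satisfies $B$, so $x$ is false as well. Now change $y$ to true. Then $E^+$ is satisfied by $y$ and $B_2^+$ is satisfied by $\neg x$.
All other clauses of $S$ remain satisfied, because $\neg y$ occurs in $S$ only in $B_2$. Thus $F$ is satisfiable, a contradiction.
\end{proof}

\begin{theorem}\label{thm-hit}
A nonsingular unsatisfiable hitting formula of deficiency $k$ has at most $61k^416^k$ variables. In particular, Conjecture~\ref{conj} holds.
\end{theorem}
\begin{proof}
Let the formula have $n\ge1$ variables. By Lemmas~\ref{lem-hitclosed} and~\ref{lem-thin}, it has an MU strengthening $S$ of excess $e\le3(3k2^{k-1})^4$.
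By Observation~\ref{obs-unit}, all clauses of $S$ have size at least two. Since $\sum_{C\in S}(|C|-2)=e-2k$, at most $e$ clauses have size at least three.
The variables of degree at least three have total degree at most $3e$. By Lemma~\ref{lem-noband}, at most $3e$ clauses thus have size two.
Hence $n<n+k\le4e\le61k^416^k$.
\end{proof}

A partition of $\{0,1\}^n$ into subcubes is \emph{tight} if every coordinate is fixed in some part. It is \emph{irreducible} if no subfamily with more than one
and fewer than all parts has a subcube as its union~\cite{Fil}.

\begin{corollary}\label{cor-cubes}
For $n\ge2$, every tight irreducible subcube partition of $\{0,1\}^n$ has at least $n+\frac14\log_2n-\log_2\log_2n-2$ parts.
\end{corollary}
\begin{proof}
View the partition as a hitting formula with $n$ variables and $n+k$ clauses. Suppose that a literal $\ell$ occurs only in $C\cup\{\ell\}$.
By~\eqref{eq-sing}, this clause and the clauses containing $\neg\ell$ partition the subcube of $C$, so irreducibility gives $C=\emptyset$.
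The clauses containing $\neg\ell$ also partition a subcube, so there is only one of them, and $n=1$. Hence the formula is nonsingular.
We may assume that $k\le\log_2n$, and the bound follows by taking logarithms in Theorem~\ref{thm-hit}.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that the MU formulas of any fixed deficiency are generated from finitely many basic formulas, and that
nonsingular ones are built on a bounded core with a bounded number of bands. The description is implicit in two respects.
We do not list the basic formulas, and the bound on their size that comes from Lemma~\ref{lem-nested} is of Ackermann type.
It would be interesting to know whether the exponential bound of Lemma~\ref{lem-hitclosed} extends to all MU formulas.
We also give no explicit description of the weakenings that stay unsatisfiable, although they can be recognized by the algorithm of Szeider~\cite{Sz}.

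For hitting formulas, the right order of magnitude remains open. Kullmann and Zhao~\cite{KZ16} expect the maximum number of variables in
Theorem~\ref{thm-hit} to be $4k-5$ for $k\ge2$, and Filmus et al.~\cite{Fil} expect the optimal bound in Corollary~\ref{cor-cubes} to be $2n-1$.
The only exponential loss in our argument is the size of the closed set, so closed sets of polynomial size for hitting formulas would
give a polynomial bound in Theorem~\ref{thm-hit}.

\end{document}
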